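\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\providecommand{\BF}{{\mathbb{F}}}
\providecommand{\BP}{{\mathbb{P}}}
\providecommand{\BQ}{{\mathbb{Q}}}
\providecommand{\BR}{{\mathbb{R}}}
\providecommand{\BZ}{{\mathbb{Z}}}
\providecommand{\CG}{{\mathcal{G}}}
\providecommand{\CL}{{\mathcal{L}}}
\providecommand{\CO}{{\mathcal{O}}}
\providecommand{\CP}{{\mathcal{P}}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dv}{div}

\title[Weak Approximation on Product Kummer Surfaces]{Weak Approximation at a Density One Set of Primes on Kummer Surfaces of Products of Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

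\begin{document}

\begin{abstract}
Let $K:f(t)y^2=g(x)$ be the Kummer surface of the product of two elliptic curves over $\BQ$ whose $j$-invariants are distinct and different from $0$ and $1728$. We find a set of primes of density one with the following property: any real point of $K$ and any finitely many $p$-adic points with $|y|_p=1$, at distinct primes of this set, can be approximated simultaneously by a rational point. If each curve has a rational point of order two, the condition on $y$ can be dropped, so that $K$ satisfies weak approximation away from a set of primes of density zero.

The results are unconditional. All the points are obtained from the rational curve of Mestre and Kuwata--Wang by means of three genus one fibrations.
\end{abstract}

\maketitle

\section{Introduction}

Once the rational points of a variety are known to be Zariski dense, one would like to know their closure in the local points. Mazur's conjecture \cite{mazur} asks about the real place. For K3 surfaces, Skorobogatov has conjectured an answer at all places at once: the rational points should be dense in the Brauer--Manin set (see \cite[Conj.~1.5]{kns}). In particular, a K3 surface with a rational point should satisfy weak approximation away from finitely many places.

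We study this question for the Kummer surface $K$ of a product of two elliptic curves
\[E_1:y_1^2=x^3+ax+b=:g(x),\qquad E_2:y_2^2=t^3+ct+d=:f(t)\]
with $a,b,c,d\in\BZ$. With $y=y_1/y_2$, a dense open subset of $K$ is
\[U:\ f(t)y^2=g(x),\qquad g(x)\ne0.\]
Unless the $j$-invariants are both $0$ or both $1728$, Mestre \cite{mestre} and Kuwata--Wang found a non-obvious rational curve on $K$. It settles the question at the real place.

\begin{theorem}\cite[Thm.~3]{kuwata}
Under this assumption, $K(\BQ)$ is dense in $K(\BR)$.
\end{theorem}

Gvirtz \cite{gvirtz} found simple equations for the curve. Using a pencil of plane cubics on $K$, he also showed that Zariski density implies real density for all $j$-invariants.

At finite places, the work known to us on these surfaces concerns $E_1=E_2$. Pannekoek \cite{pannekoek} gave examples with $p$-adically dense rational points. For $E_1=E_2$ without complex multiplication, Konstantinou, Navone and Spencer \cite{kns} prove density in $K(\BQ_p)$, one prime at a time, for all large $p$ with $a_p\neq\pm1$. When there is no rational $2$-torsion, they also obtain simultaneous approximation on an infinite set of primes, chosen so that the orders of the reductions are nearly coprime in pairs. Their method needs twists of rank two whose points generate the local groups. For two unrelated curves, Mestre's construction supplies only one point on each.

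Our result covers unrelated curves, and it is simultaneous on a set of primes of density one.

\begin{theorem}\label{thm:main}
Assume that $j(E_1)$ and $j(E_2)$ are distinct and different from $0$ and $1728$. There is a set $\CP$ of primes of natural density one such that:
\begin{enumerate}
\item The closure of $K(\BQ)$ in $K(\BR)\times\prod_{p\in\CP}K(\BQ_p)$ contains
\[K(\BR)\times\prod_{p\in\CP}\{(x,t,y)\in U(\BQ_p):|y|_p=1\}.\]
\item If $E_1$ and $E_2$ each have a rational point of order two, then $K(\BQ)$ is dense in $K(\BR)\times\prod_{p\in\CP}K(\BQ_p)$.
\end{enumerate}
\end{theorem}

By Hensel's lemma, part (1) has the following elementary consequence.

\begin{corollary}
Let $n$ be an integer whose prime factors lie in $\CP$. Every solution of $f(t)y^2\equiv g(x)\pmod n$ with $g(x)$ prime to $n$ is the reduction of a rational solution.
\end{corollary}

The theorem falls short of the conjecture: our exceptional set of primes has density zero but is not finite.

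The proof moves points by multiplication in three fibrations, which are set up in Section~\ref{sec:geometry}. Section~\ref{sec:stepanov} bounds the number of points of a curve in a product of finite subgroups. With this bound, Section~\ref{sec:modp} shows that for most $p$, every point modulo $p$ of sufficiently large order can be moved to Mestre's curve. The scheme of that section, raising orders until Weil's bound applies, is borrowed from the work of Bourgain, Gamburd and Sarnak \cite{bgs} on the Markoff surface.

A multiplication map acts at all primes at once, so the primes must also be separated. For the Markoff surface, Meiri and Puder \cite{mp} do this by identifying a finite permutation group. In Section~\ref{sec:local} we instead use multiplication by $p$-adic units. This does nothing at smaller primes, but at $p$ it moves points along an exceptional curve of $K$. Section~\ref{sec:proof} completes the proof.

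The hypothesis on the $j$-invariants is in force throughout. It says that $abcd\neq0$ and $a^3d^2\ne b^2c^3$. All fields and residue fields have characteristic $0$ or a prime characteristic that is large in terms of $E_1,E_2$. Implied constants may depend on $E_1,E_2$. We write $A\lesssim B$ for $A\le p^{o(1)}B$.

\section{The Pencil of Cubics and Mestre's Curve}\label{sec:geometry}

A point of $U(k)$ is the same as a pair $(P,Q)$, up to a common sign, of $k$-points not killed by $2$ on the quadratic twists $E_1^\delta,E_2^\delta$, where $\delta$ is the square class of $f(t)$. We also regard $P$ and $Q$ as points of $E_1$ and $E_2$ over $k(\sqrt\delta)$. Multiplying $P$ or $Q$ by $m$ defines rational self-maps $[m]_1$ and $[m]_2$ of $U$.

The third fibration is given by $y$. Its fibres are the projective plane cubics
\[F_\lambda:\ g(x)=\lambda f(t),\qquad\lambda=y^2.\]
For a point $z$ on a smooth plane cubic, let $D(z)$ be the class of $3z$ minus a line section. For $m\equiv1\pmod 3$ put
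\[m\cdot z=z+\tfrac{m-1}{3}D(z).\]
Then $D(m\cdot z)=mD(z)$ and $m\cdot(m'\cdot z)=mm'\cdot z$. The points $m\cdot z$, $m'\cdot z$, $m''\cdot z$ form a line section if $m+m'+m''=0$. We write $\sigma_m$ for the resulting rational self-map of $U$, which preserves $y$.

\begin{lemma}\label{lem:chord}
Let $z=(x,t)$ lie on a smooth $F_\lambda$, and let $m\equiv1\pmod3$, $m\neq1$.
\begin{enumerate}
\item Over a number field or the function field of a curve, the logarithmic height satisfies $h(m\cdot z)\le|m|^{O(1)}(h(z)+h(\lambda)+1)$.
\item Let $v$ be a discrete valuation with $v(\lambda)<0\le v(x)$. Then $t$ reduces to a root $e'$ of $f$, and $m\cdot z$ reduces to $(m\bar x,e')$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|m|$ is large, then $m=-m'-m''$ with $m'\equiv m''\equiv1\pmod 3$ and $|m'|,|m''|\le|m|/2+3$. Thus $m\cdot z$ is obtained from $z$ by chord and tangent constructions of depth $O(\log|m|)$. Each is given by fixed polynomials, which proves (1).

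For (2), pass to the completion, lift $e'$ to a root of $f$, and put $t=e'+t'/\lambda$. Then $t'$ is integral and $F_\lambda$ reduces to the cuspidal cubic $g(x)=f'(e')t'$. Three smooth points of this cubic form a line section exactly when their $x$-coordinates add up to zero. The claim follows by induction on the constructions.
\end{proof}

For $\lambda\ne0$ the cubic $F_\lambda$ is irreducible, since a line on it would force $j(E_1)=j(E_2)$. The singular points are the $(\xi,\theta)$ with $g'(\xi)=f'(\theta)=0$ and $\lambda=g(\xi)/f(\theta)$. They are nodes because $ac\ne0$. Hence there are exactly four nonzero singular values of $\lambda$.

Now put $y=u^3$. The family $F_{u^6}$ has the section $s_0(u)=(u^2:1:0)$ on the line at infinity. Rescaling $t$ or $x$ shows that it has good reduction at $u=0,\infty$. So it is an elliptic surface whose singular fibres are $24$ fibres of type $I_1$.

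\begin{lemma}\label{lem:monodromy}
For every prime $\ell$ other than the characteristic, the geometric monodromy group of the $\ell$-torsion of this family is $\mathrm{SL}_2(\BF_\ell)$.
\end{lemma}
\begin{proof}
The group is generated by inertia elements, which are transvections. Two transvections with different axes generate $\mathrm{SL}_2(\BF_\ell)$. If all had the same axis, there would be a section of order $\ell$. Shioda's height formula \cite{shioda} rules this out, since all fibres are irreducible.
\end{proof}

The tangent at $s_0(u)$ is $x=u^2t$. Its third point $M(u)=(-2)\cdot s_0(u)$ traces out Mestre's curve:
\[t(u)=\frac{du^6-b}{u^2(a-cu^4)},\qquad x(u)=u^2t(u),\qquad y(u)=u^3.\]
Let $H$ be the smooth projective curve $y_2^2=f(t(u))$. It maps to $E_1\times E_2$, with degree $6$ onto each factor.

\begin{lemma}\label{lem:mestre}
The curve $H$ has genus $10$. Over an algebraically closed field, every connected \'etale cover of $E_1\times E_2$ of degree prime to the characteristic remains connected over $H$.
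\end{lemma}
\begin{proof}
Let $e,e'$ be roots of $g,f$. If $u^2=e/e'$, the tangent passes through the base point $(e,e')$, so this point is $M(u)$. This gives $18$ distinct zeros of $f(t(u))$, which are therefore simple and are all the zeros. The poles of odd order are the four roots of $a-cu^4$. So $H$ has $22$ Weierstrass points.

It remains to see that $\Jac(H)[\ell]\to E_1[\ell]\times E_2[\ell]$ is onto. For $\ell=2$, the Weierstrass points map to the origin and to all nine pairs of points of order two, and these generate. For odd $\ell$, the involution $(u,y_2)\mapsto(-u,y_2)$ induces $(-1,1)$ on $E_1\times E_2$, so the image is the product of its two projections. If one of these were not onto, then $H\to E_i$ would factor through an $\ell$-isogeny. Then $\ell=3$ and $H$ is a double cover of an elliptic curve. By the Castelnuovo--Severi inequality, this is impossible for a hyperelliptic curve of genus greater than $3$.
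\end{proof}

The next lemma says that $\sigma_m$ takes no fibre $x=x_0$ to the image of an elliptic curve in $E_1\times E_2$.

\begin{lemma}\label{lem:gamma}
Let $k$ be algebraically closed, of characteristic $0$ or larger than a suitable fixed power of $m$, where $m>1$ and $m\equiv1\pmod3$. Let $P=(x_0,y_0)\in E_1(k)$ satisfy $y_0\neq0$ and
\begin{equation}\label{eq:star}
g(mx_0)\bigl((m^2+m+1)x_0^2+a\bigr)\ne0.
\end{equation}
Then there are a connected double cover $\alpha:\Gamma\to E_2$, with involution $\tau$, and nonconstant maps $\beta_i:\Gamma\to E_i$ such that
\[\sigma_m(P,\alpha)=\pm(\beta_1,\beta_2),\qquad\beta_i\circ\tau=-\beta_i.\]
The genus of $\Gamma$ and the degrees of the $\beta_i$ are at most $m^{O(1)}$.
\end{lemma}
\begin{proof}
Let $x_m,t_m\in k(E_2)$ be the coordinates of $Q\mapsto\sigma_m(P,Q)$. By Lemma~\ref{lem:chord} they have degree at most $m^{O(1)}$, and at $Q=(e',0)$ they take the values $mx_0$ and $e'$. So $t_m$ is nonconstant and $g(x_m)=y^2f(t_m)$ is nonzero. It suffices to show that $f(t_m)$ is not a square. Then $x_m$ is nonconstant too, and we obtain $\Gamma$ by adjoining a square root.

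Suppose it is a square. We get maps $\psi_i:E_2\to E_i$ with
\begin{equation}\label{eq:psi}
(y_1\circ\psi_1)\,y_2=y_0\,(y_2\circ\psi_2).
\end{equation}
By the degree bound, each is constant or \'etale, and $\psi_2$ is nonconstant.

Assume that $\psi_1$ is nonconstant. The divisors of $y_2$ and of $y_i\circ\psi_i$ have coefficients in $\{1,0,-3\}$. Comparing divisors in \eqref{eq:psi} gives $\psi_2(O)=O$ and $\psi_1^{-1}(O)=\ker\psi_2\setminus\{O\}$. The left side is a coset of a subgroup of $\ker\psi_2$, so $\deg\psi_1$ divides $\deg\psi_1+1$. Hence $\psi_1$ is an isomorphism, which contradicts $j(E_1)\ne j(E_2)$.

Assume that $\psi_1$ is constant. Then \eqref{eq:psi} shows that $\psi_2$ is an automorphism fixing $O$, so $\psi_2=\pm1$. Thus $t_m=t$ and $g(mx_0)=g(x_0)$, and \eqref{eq:star} forces $x_0=0$. The line $x=0$ therefore lies in the locus $\frac{m-1}3D(z)=0$, which is \'etale over the smooth values of $\lambda$. Consequently both critical values $b/f(\pm\theta)$ of $\lambda=b/f(t)$ are singular values. Since $g(\xi)=b+2a\xi/3\neq b$, this means
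\[bf(-\theta)=g(\xi)f(\theta),\qquad bf(\theta)=g(\xi')f(-\theta)\]
for roots $\xi,\xi'$ of $g'$. Hence $b^2=g(\xi)g(\xi')$. This is false for $\xi'=-\xi$. For $\xi'=\xi$ it gives $g(\xi)=-b$, and then $0=f(\theta)+f(-\theta)=2d$, which is false as well.
\end{proof}

\section{Points of Finite Subgroups on Curves}\label{sec:stepanov}

We need an elliptic counterpart of the bounds for multiplicative subgroups due to Heath-Brown--Konyagin \cite{hbk} and Corvaja--Zannier \cite{cz}. As in \cite{hbk}, the auxiliary function comes from Stepanov's method. Intersection theory shows that it does not vanish identically on the curve.

\begin{theorem}\label{thm:stepanov}
Let $\Gamma$ be a smooth projective curve over $\overline\BF_p$ with an involution $\tau$. Let $\alpha:\Gamma\to E$ and $\beta:\Gamma\to E'$ be nonconstant maps to elliptic curves with $\alpha\circ\tau=\alpha$ and $\beta\circ\tau=-\beta$. Let $B$ bound their degrees and the genus of $\Gamma$. Suppose that finite subgroups $G\subset E(\overline\BF_p)$, $G'\subset E'(\overline\BF_p)$ and an integer $L\ge2$ satisfy
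\[25BL^3\le|G|,\qquad25BL^3|G'|\le\min(|G|^2,p).\]
Then at most $32B|G|/L$ points $z\in\Gamma$ have $\alpha(z)\in G$ and $\beta(z)\in G'$.
\end{theorem}
\begin{proof}
Replace $E,E'$ by $E/G,E'/G'$. We must count the common zeros of $\alpha$ and $\beta$, whose degrees now satisfy $|G|\le N\le B|G|$ and $N'\le B|G'|$. Let $\gamma\geq1$ be the genus of $\Gamma$, and put
\[R=\lceil|G'|/|G|\rceil,\qquad e=2\gamma L^2R,\qquad k=\lfloor L^2R/4\rfloor.\]
The hypotheses give
\begin{equation}\label{eq:sizes}
2L(e+\gamma)<|G|\le N,\qquad8L^2N'+8Le<p,\qquad k<p.
\end{equation}

Let $\omega,\omega'$ be invariant differentials on $E,E'$, with dual vector fields $\partial,\partial'$. For a local coordinate $s$ on $\Gamma$, the vector field
\[V=\frac{\partial}{\partial s}+\frac{\alpha^*\omega}{ds}\,\partial+\frac{\beta^*\omega'}{ds}\,\partial'\]
on $\Gamma\times E\times E'$ is tangent to the graph $\tilde\Gamma$ of $(\alpha,\beta)$.

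Take the external product of line bundles of degrees $e$, $LR$ and $L$ on the three factors. Its space of sections has dimension at least $\gamma L^4R^2$. We ask for a section $\Phi$ such that $V^j\Phi$ vanishes on $\Gamma\times\{0\}\times\{0\}$ for all $j<k$. Once the earlier derivatives vanish there, the $j$-th is a well-defined section of a line bundle of degree $e+j(2\gamma-2)$ on $\Gamma$. So there are at most $k(e+2\gamma k)<\gamma L^4R^2$ linear conditions, and we find $\Phi\ne0$.

Since $k<p$, the restriction of $\Phi$ to $\tilde\Gamma$ vanishes to order at least $k$ at every common zero of $\alpha$ and $\beta$. If this restriction is nonzero, the number of common zeros is at most
\[(e+LRN+LN')/k\le32B|G|/L.\]

Otherwise, let $\Sigma$ be an irreducible component of $\dv\Phi$ containing $\tilde\Gamma$. Let $e_0\le e$ and $e_2\le L$ be its intersection numbers with the coordinate curves in the directions of $\Gamma$ and of $E'$. If $e_2=0$, then $\Sigma$ is the preimage of the graph of $\alpha$, and $e_0=N$ contradicts \eqref{eq:sizes}. So $e_2\ge1$.

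We claim that $V$ is tangent to $\Sigma$. If not, applying $V$ to a local equation of $\Sigma$ gives a nonzero section of $\CO_\Sigma(\Sigma+K_\Gamma)$ which vanishes on $\tilde\Gamma$. Intersect with the nef divisor $Z=\Gamma\times\{0\}\times E'$. The Hodge index theorem on $Z$ gives
\[N=\tilde\Gamma\cdot Z\le\Sigma\cdot(\Sigma+K_\Gamma)\cdot Z\le2e_0e_2+(2\gamma-2)e_2,\]
which contradicts \eqref{eq:sizes}.

The projection $\Sigma\to\Gamma\times E$ has degree $e_2<p$ and so is separable. Adding up the $E'$-coordinates in its fibres gives a map $\Gamma\times E\to E'$, necessarily of the form $s_1(z)+s_2(P)$. Here $\deg s_1\le e_0e_2$. Indeed, on a suitable cover of $\Gamma$ of degree $r$, the map $s_1$ is up to a constant a sum of $e_2$ maps of total degree at most $re_0$, and $\sqrt{\deg}$ is a seminorm.

As $V$ is tangent to $\Sigma$, differentiating the sum along $V$ yields
\[s_1^*\omega'+\mathrm{const}\cdot\alpha^*\omega=e_2\,\beta^*\omega'.\]
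Apply $1-\tau^*$. We see that the map $2e_2\beta-s_1+s_1\circ\tau$ has zero differential. Its degree is at most $8L^2N'+8Le<p$, so it is constant. Therefore $4e_2^2N'\le4e_0e_2$. In this case the number of common zeros is at most $N'\le e\le|G|/L$.
\end{proof}

\section{Orbits modulo $p$}\label{sec:modp}

For $\epsilon=\pm1$, let $E_i^\epsilon(\BF_p)\subset E_i(\overline\BF_p)$ be the group on which Frobenius acts as $\epsilon$. Let $N_i^\epsilon$ be its order and $A_i^\epsilon$ its smaller invariant factor, and put $A_i=\lcm(A_i^+,A_i^-)$. Fix $\eta=1/1000$.

\subsection{Two Conditions on the Prime}
The first lemma limits how far these groups are from being cyclic. The use of class polynomials for this purpose goes back to Schoof \cite{schoof}.

\begin{lemma}\label{lem:A}
For $p$ outside a set of density zero, $A_1,A_2\le p^{1/6+\eta}$.
\end{lemma}
\begin{proof}
Let $X<p\le2X$ and $A_i>p^{1/6+\eta}$. The reduction is ordinary, since otherwise $A_i$ would divide both $p-1$ and $p+1$. Frobenius acts as a scalar on $E_i[A_i]$, so the endomorphism ring of the reduction has discriminant $\Delta$ with $|\Delta|\le4p/A_i^2\ll X^{2/3-2\eta}$. By Deuring's lifting theorem, $p$ divides the numerator of the value at $j(E_i)$ of the class polynomial of discriminant $\Delta$. If this numerator is nonzero, its logarithm is at most $|\Delta|^{1/2+o(1)}$. Summing over $\Delta$ accounts for at most $X^{1-3\eta+o(1)}$ primes.

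If it is zero, then $E_i$ has complex multiplication by the order of discriminant $\Delta$. Frobenius is then an element of this fixed order, of norm at most $2X$, congruent to $\pm1$ modulo an integer $e$ with $X^{1/12}\le e\ll\sqrt X$. The number of such elements is $\ll\sum_e X/e^2\ll X^{11/12}$.
\end{proof}

\begin{lemma}\label{lem:L}
For every $n_0$ there is a set $\CL$ of primes greater than $n_0$, of density zero, such that for $p$ outside a set of density zero each $N_i^\epsilon$ has a proper divisor in $\CL$.
\end{lemma}
\begin{proof}
Choose $\CL$ of density zero with $\sum_{\ell\in\CL}1/\ell=\infty$, consisting of large primes which split in the fields of complex multiplication, if there are any. By the open image theorems \cite{serre} and Chebotarev's theorem, the conditions $\ell\mid N_i^\epsilon$ for finitely many $\ell\in\CL$ are independent, each of density at least $1/(2\ell)$. (For a curve with complex multiplication this holds separately among the split $p$ and among the inert $p$, where $N_i^\epsilon=p+1$.) Finally, $\prod_{\ell\in\CL}(1-1/(2\ell))=0$.
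\end{proof}

\subsection{Raising the Order}
The \emph{orders} of $r=(P,Q)\in U(\BF_p)$ are those of $P$ and $Q$. We make $U(\BF_p)$ into a graph with two kinds of edges:
\begin{itemize}
\item $r$ is joined to $[m]_ir$ if $m$ is prime to the order of the $i$-th coordinate;
\item $r$ is joined to $\sigma_m(r)$ if $F_\lambda$ is smooth, $m$ is prime to the order of $D(r)$, and $\sigma_m(r)\in U$.
\end{itemize}
Both relations are symmetric.

\begin{proposition}\label{prop:orders}
There is a constant $n_0\geq 6$ such that, for $p$ outside a set of density zero, every point of $U(\BF_p)$ with an order greater than $n_0$ is connected to a point with both orders at least $p^{4/5}$.
\end{proposition}

Fix a connected component $\CO$, and let $n$ be the largest order occurring in it. A \emph{segment of length $n_2$} is a set of points $(P,Q)$ with $P$ fixed and $Q$ running through the generators of a cyclic group of order $n_2$. As the two curves play symmetric roles, we may assume that $\CO$ contains a segment of length $n$.

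\begin{lemma}\label{lem:segment}
Let $n$ be sufficiently large and let $I\subset\CO$ be a segment of length $n_2\ge\sqrt n$.
\begin{enumerate}
\item There is $m\ll(\log n)^2$ as in Lemma~\ref{lem:gamma} such that $\gg n_2/(\log n)^2$ points $r\in I$ are joined to $\sigma_m(r)$.
\item Suppose also that $n_2\ge p^{1/20}$. For at least half of these $r$, the orders $n_1',n_2'$ of $\sigma_m(r)$ satisfy
\[n_i'\gcd(n_i',A_i)\ge p^{-\eta}\min(n_2^2,p)\qquad(i=1,2).\]
\end{enumerate}
\end{lemma}
\begin{proof}
All but $O(1)$ points $r\in I$ lie on a smooth $F_\lambda$. For such a point, let $n_3$ be the order of $D(r)$. The multipliers prime to $n_3$ produce at least $\varphi(n_3)$ points of $F_\lambda$, and all but at most $12$ of them belong to $\CO$. At most $n^3$ values of $x$ occur in $\CO$, so $\varphi(n_3)\le3n^3+12$. Thus $n_3$ has $O(\log n)$ prime factors.

Consider the first $\lceil C\log n\rceil$ primes $m\equiv1\pmod3$, for a large constant $C$. At most five violate \eqref{eq:star}, and for each $r$ one of the others is prime to $n_3$. So a single $m$ serves $\gg\varphi(n_2)/\log n$ points. By Lemma~\ref{lem:gamma}, at most $m^{O(1)}$ of them are mapped outside $U$. This proves (1).

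If the inequality in (2) fails, then the $i$-th coordinate of $\sigma_m(r)$ lies in a group $G'=E_i^\epsilon(\BF_p)[n_i']$ of order less than $p^{-\eta}\min(n_2^2,p)$. There are $p^{o(1)}$ such groups, because $n_i'$ divides $N_i^\epsilon$. Apply Theorem~\ref{thm:stepanov} to $\alpha$ and $\beta_i$, with $G$ the cyclic group of the segment, $B=p^{o(1)}$ and $L=\lfloor p^{\eta/4}\rfloor$. The inequality fails for only $\lesssim n_2p^{-\eta/4}$ points.
\end{proof}

Small orders are excluded by lifting to characteristic zero, as in \cite{cksz}. We use the quantitative Manin--Mumford theorem in the following form, a special case of \cite[Thm.~1.2]{remond}: on a fixed polarised abelian surface over $\overline\BQ$, an irreducible curve of degree $\Delta$ which is not a translate of an elliptic curve contains at most $(2\Delta)^{O(1)}$ torsion points.

\begin{proof}[Proof of Proposition~\ref{prop:orders}]
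We may assume the conclusion of Lemma~\ref{lem:A}. Apply Lemma~\ref{lem:segment}(2) to a segment of length $n$. If $n\ge\sqrt p$, we obtain a point with both orders at least $p^{5/6-2\eta}$, as required. If $p^{1/10}\le n<\sqrt p$, we obtain $nA_i\ge p^{-\eta}n^2$, so $n\le p^{1/6+2\eta}$. It therefore suffices to show that few primes $p\in(X,2X]$ admit a component with
\[n_0<n\le p^{1/6+2\eta}.\]

For every $p$, fix an embedding $\overline\BQ\subset\overline\BQ_p$. Consider an edge from $(P,Q)$ to $\sigma_m(P,Q)=(P',Q')$ supplied by Lemma~\ref{lem:segment}. Lift $P,Q,Q'$ to torsion points over $\overline\BQ$ of the same orders. To the resulting quadruple $(m,P,Q,Q')$ attach the algebraic number
\[\nu=t(\sigma_m(P,Q))-t(Q').\]
It lies in a field unramified at $p$ and reduces to zero, so $|\nu|_p\le1/p$. Torsion points have bounded height, so $h(\nu)\le X^{o(1)}$ by Lemma~\ref{lem:chord}.

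On each segment, $\nu=0$ for at most $m^{O(1)}=(\log n)^{O(1)}$ points. To see this, note that \eqref{eq:star} still holds for the lift of $P$. A zero of $\nu$ gives a torsion point on the curve $(\alpha,\beta_2)(\Gamma)\subset E_2^2$. This curve is not a translate of an elliptic curve, since the pullbacks of a differential by $\alpha$ and $\beta_2$ lie in different eigenspaces of $\tau$.

If $\Omega$ is a finite Galois stable set of quadruples for which $\nu$ is defined and nonzero, then
\[\sum_{\Omega}\sum_p\log^+|\nu|_p^{-1}\le\sum_\Omega h(\nu)\le|\Omega|X^{o(1)}.\]
So at most $|\Omega|X^{o(1)}/w$ primes can each give rise to $w$ or more elements of $\Omega$. We distinguish two ranges.

\textbf{The range $n_0<n<p^{1/10}$.} If $n_0$ is large enough, a segment of length $n$ yields at least one quadruple with $\nu\ne0$. There are $O(X^{3/10})$ points of order at most $(2X)^{1/10}$ on each curve. Hence at most $X^{9/10+o(1)}$ primes occur.

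\textbf{The range $p^{1/10}\le n\le p^{1/6+2\eta}$.} By Lemma~\ref{lem:segment}(2), there are $\gtrsim n$ points $r$ of the segment for which the orders of $\sigma_m(r)$ satisfy $\gcd(n_i',A_i)\ge np^{-\eta}$. Apply Theorem~\ref{thm:stepanov} with $L=\lfloor n^{1/4}\rfloor$. A cyclic group of order at most $n$ contains the second coordinate of $\sigma_m(r)$ for only $\lesssim n^{3/4}$ points $r$. So these second coordinates generate $\gtrsim n^{1/4}$ different groups. Multiplying the first coordinates by units, we find $\gtrsim n^{5/4}p^{-\eta}$ disjoint segments in $\CO$, each of length at least $np^{-\eta}$.

Apply Lemma~\ref{lem:segment}(2) to each of these segments. We obtain $\gtrsim n^{9/4}p^{-2\eta}$ quadruples with $\nu\ne0$, in which each of $P,Q,Q'$ has an order $n'\le n$ with $\gcd(n',A_i)\ge np^{-3\eta}$. Here $i=1$ for $P$, and $i=2$ for $Q$ and $Q'$.

Now fix the integers $A_1,A_2$ and a dyadic interval $N<n\le2N$. Each of the three orders is at most $2N$, and is a divisor of $A_i$ times an integer at most $(2X)^{3\eta}$. These conditions define a Galois stable set $\Omega$ with $|\Omega|\le N^6X^{9\eta+o(1)}$. Hence at most $N^{15/4}X^{11\eta+o(1)}$ primes occur. Summing over $A_1,A_2\ll X^{1/6+\eta}$ and over dyadic $N\ll X^{1/6+2\eta}$ gives at most
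\[X^{1/3+5/8+21\eta+o(1)}\ll X^{0.99}\]
primes in all.
\end{proof}

\subsection{Reaching Mestre's Curve}
Call $p$ \emph{good} if it is sufficiently large, satisfies the conclusions of Lemma~\ref{lem:A}, Proposition~\ref{prop:orders} and Lemma~\ref{lem:L} (with the same $n_0$), and does not lie in $\CL$. The good primes form the set $\CP$, which has density one. For good $p$ the numbers $N_i^\epsilon<2p$ are composite, so
\begin{equation}\label{eq:small}
\text{all prime factors of }N_i^\epsilon\text{ are smaller than }p.
\end{equation}
Call $u\in\BF_p^*$ \emph{odd} if $F_{u^6}$ is smooth and has an odd number of $\BF_p$-points. Part (1) of the next lemma is a Lang torsor count of the kind used in \cite{kns}.

\begin{lemma}\label{lem:weil}
Let $p$ be good.
\begin{enumerate}
\item Let $G_i\subset E_i^\epsilon(\BF_p)$, $i=1,2$, be cyclic of orders $n_i\ge p^{4/5}$. For at least $\sqrt p$ odd $u$, the coordinates of $M(u)$ generate $G_1$ and $G_2$.
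\item For every prime $\ell$ there is $u\in\BF_p^*$ with $F_{u^6}$ smooth and $\ell\nmid\#F_{u^6}(\BF_p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We count $\BF_p$-points on the corresponding twist of $H$. By M\"obius inversion, the indicator function of the pairs of generators is a linear combination of characters $\chi$ of $E_1^\epsilon(\BF_p)\times E_2^\epsilon(\BF_p)$, and the absolute values of the coefficients sum to $p^{o(1)}$. A value $u$ is odd when Frobenius acts as a $3$-cycle on the $2$-torsion of $F_{u^6}$. This condition is a combination of the traces of the irreducible representations $\rho$ of $S_3$.

Each $\chi$ defines, through the Lang isogeny, an unramified sheaf of rank one on $H$. For $\chi\ne1$ it is geometrically nontrivial, by Lemma~\ref{lem:mestre} and \eqref{eq:small}. One of the $24$ singular fibres lies away from the $22$ branch points of $H$. So the geometric monodromy of the $2$-torsion over $H$ contains a transposition, and by Lemma~\ref{lem:monodromy} it is $S_3$. Thus $\chi\otimes\rho$ is geometrically irreducible, and nontrivial unless $\chi$ and $\rho$ both are trivial. It is tame with bounded ramification, so Weil's bound gives the count
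\[\frac p3\cdot\frac{\varphi(n_1)\varphi(n_2)}{N_1^\epsilon N_2^\epsilon}+O(p^{1/2+o(1)})\gtrsim p^{3/5}.\]
This proves (1). Such groups $G_i$ exist by Lemma~\ref{lem:A}, so (2) follows for $\ell=2$.

Let $3\le\ell\le p^{1/5}$. The curve of points of order $\ell$ in the family $F_{u^6}$ is geometrically irreducible of genus $O(\ell^2)$, so it has $p+O(p^{9/10})$ points. If (2) failed, it would have at least $2p-O(1)$.

Let $\ell>p^{1/5}$. The Hasse interval contains $O(p^{3/10})$ multiples of $\ell$. Each is the order of $\lesssim\sqrt p$ elliptic curves over $\BF_p$ \cite[Prop.~1.9]{lenstra}. The $j$-map of the family has degree $24$, so only $\lesssim p^{4/5}$ values of $u$ are excluded.
\end{proof}

\section{Moving One Prime at a Time}\label{sec:local}

Fix a finite set $S\subset\CP$. Let $Y$ be the closure of $U(\BQ)$ in $\prod_{p\in S}U(\BQ_p)$.

For $p\in S$, the \emph{residual orders} of $(P,Q)\in U(\BQ_p)$ are the orders of the reductions of $P$ and $Q$ in $E_i(\overline\BF_p)$. The group $E_i^\delta(\BQ_p)$ is the product of a formal part $\BZ_p$ and a finite group on which reduction is injective. The finite group is some $E_i^\epsilon(\BF_p)$ if $v(\delta)$ is even, and is killed by $2$ if $v(\delta)$ is odd.

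Call $P$ \emph{primitive} if its formal component generates $\BZ_p$. Its formal parameter then has valuation $1$ or $1/2$, according to the parity of $v(\delta)$. A point of infinite order becomes primitive after finitely many divisions by $p$. The valuation of $y_1=\sqrt{g(x)}$ is zero if the residual order exceeds $2$. It equals that of the formal parameter if the residual order is $2$, and is $-3$ times it if the residual order is $1$. The same applies to $Q$.

\subsection{A Group Preserving the Closure}
The $p$-adic points of an elliptic curve form a profinite group. Hence $[\mu]_i$ makes sense for $\mu\in\hat\BZ^*$, and so does $\sigma_\mu$ on the smooth fibres if $\mu\equiv1\pmod 3$. These maps are homeomorphisms, and they are locally uniform limits of the maps with integer multipliers.

For a prime $\ell$ and an integer $m$ prime to $\ell$, let $m^{(\ell)}\in\hat\BZ^*$ have component $m$ at $\ell$ and $1$ elsewhere. Let $\CG$ be the countable free group on the symbols
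\[[m^{(\ell)}]_1,\qquad[m^{(\ell)}]_2,\qquad\sigma_{m^{(\ell)}},\]
where in the last one $m\equiv1\pmod3$ if $\ell=3$. For part (2) of Theorem~\ref{thm:main}, and only then, we add two more generators: the translations of $P$ and of $Q$ by the given rational points of order two. The other generators preserve $v(y)$.

Remove from $U(\BQ_p)$ the singular fibres, the points with $P$ or $Q$ torsion, and the points which a generator or its inverse sends outside $U$. Remove also all iterated images and preimages of these points under the generators and under the maps $[m]_i$ for integers $m\neq0$. These are countably many local homeomorphisms, so by Baire's theorem the remaining set $U_p$ is dense. The group $\CG$ acts on $U_p$ by homeomorphisms, and it acts diagonally on $\prod_{p\in S}U_p$.

The set $Y^*=Y\cap\prod_{p\in S}U_p$ is stable under the maps $[m]_i$. It is also stable under $\CG$, because each generator and its inverse is a limit of rational maps over $\BQ$.

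Let $\CG_p\subset\CG$ be the normal subgroup which acts trivially on $U_q$ for all $q\in S$ with $q<p$. By \eqref{eq:small}, it contains all $[m^{(p)}]_i$. A \emph{cell} is an orbit of $\BZ_p^*\times\BZ_p^*$ acting on the formal components of a pair $(P,Q)$ of points of infinite order. Cells are open, and the elements $[m^{(p)}]_i$ generate a group whose orbits are dense in their cells.

It follows that the closures in $U_p$ of the $\CG_p$-orbits form a partition of $U_p$. Indeed, if $z'$ lies in the closure of $\CG_pz$, then this orbit meets the cell of $z'$, and so $z$ lies in the closure of $\CG_pz'$. We call these closures \emph{classes}. The points of $U_p$ in any one cell lie in one class. Since $\CG_p$ is normal, $\CG$ permutes the classes.

\subsection{The Class of the Origin}
Two kinds of cells matter. We measure them inside a residue disc by counting its $p^2$ points modulo $p^2$.

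For $r\in U(\BF_p)$, the pairs of primitive points reducing to $r$ form the \emph{main cell} of $r$. It takes up a proportion $(1-1/p)^2$ of the disc of $r$.

For each of the two square classes $\delta$ of odd valuation, the pairs of primitive points of residual order $1$ form an \emph{origin cell}. It is given by $v(x)=v(t)=-1$ together with the square class of $t$. Let $u\in\BF_p^*$ with $F_{u^6}$ smooth, and let $B_u$ be the residue disc of $s_0(u)$, with $y\equiv u^3$, in the total space of the cubics. It has coordinates $y$ and $1/t$. Each origin cell takes up a proportion $(p-1)/(2p)$ of \emph{every} disc $B_u$.

On fibres with smooth reduction, $\sigma_\mu$ permutes the points modulo $p$ and modulo $p^2$. So it preserves these proportions.

\begin{proposition}\label{prop:class}
There is a $\CG$-stable class $R_p\subset U_p$ which contains the points of $U_p$ in both origin cells, and in the main cell of every $r$ with an order greater than $n_0$. Moreover, $\prod_{p\in S}R_p\subset Y^*$.
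\end{proposition}
\begin{proof}
Let $\sigma\in\CG$ be the product of the $\sigma_{(-2)^{(\ell)}}$ over the odd primes $\ell<2p$. For odd $u$ it acts as $\sigma_{-2}$ on $F_{u^6}(\BF_p)$. If also $M(u)\in U(\BF_p)$, it maps $B_u$ onto the disc of $M(u)$. Since
\[(p-1)/(2p)+(1-1/p)^2>1,\]
the image of either origin cell meets the main cell of $M(u)$. Such $u$ exist by Lemma~\ref{lem:weil}(1). So both origin cells belong to one class $R_p$, and the main cells of all these $M(u)$ belong to $\sigma R_p$.

The generators $[m^{(\ell)}]_i$ preserve the origin cells and hence $R_p$. For $\sigma_{m^{(\ell)}}$, take $u$ as in Lemma~\ref{lem:weil}(2). This generator maps $B_u$ to itself, and the origin cells fill more than half of $B_u$. So it sends some point of $R_p$ into $R_p$, and therefore preserves the class. In particular $\sigma R_p=R_p$.

Every edge of our graph is induced by a product of these generators. That product maps one disc onto the other, and a main cell fills more than half of its disc. So if the main cell at one end belongs to $R_p$, then so does the main cell at the other end. By Proposition~\ref{prop:orders} and Lemma~\ref{lem:weil}(1), every $r$ with an order greater than $n_0$ is connected to some $M(u)$ with $u$ odd. Its main cell therefore belongs to $R_p$. A translation by a point of order two takes a main cell with very large orders to another such cell, so translations preserve $R_p$ too.

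For the last assertion, choose for each $p\in S$ a value $u_p$ as in Lemma~\ref{lem:weil}(1) above which both maps $H\to E_i$ are \'etale. For all but at most two lifts of $u_p$ modulo $p^2$, the point $M(u)$ lies in the main cell. So some $u\in\BQ$ puts $M(u)$ in a main cell belonging to $R_p$ for every $p\in S$. Let $N$ be divisible by the primes in $S$ and by all the residual orders. The rational points $[m_1]_1[m_2]_2M(u)$ with $m_i\equiv1\pmod N$ are dense in a product $\prod_pW_p$ of nonempty open subsets of these cells. Thus $\prod_pW_p\subset Y$.

Given $(z_p)\in\prod R_p$, go through $S$ in increasing order, and at each $p$ apply an element of $\CG_p$ which moves the $p$-th coordinate into $W_p$. This leaves the earlier coordinates fixed and keeps each later one in its class $R_q$. We arrive in $Y^*$, so we started in $Y^*$.
\end{proof}

Call $z\in U_p$ \emph{small} if, at every point of $\CG z$, the larger residual order lies between $3$ and $n_0$.

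\begin{lemma}\label{lem:reduce}
Let $z\in U_p$, with $v(y)=0$ if $\CG$ contains no translations. If $z$ is not small, it can be taken into $R_p$ by finitely many elements of $\CG$ and divisions of $P$ or $Q$ by $p$.
\end{lemma}
\begin{proof}
After applying an element of $\CG$, either a residual order exceeds $n_0$ or both are at most $2$. There are four cases, and only the first two occur when $v(y)=0$.

(i) \emph{One order exceeds $n_0$ and the other exceeds $2$.} Divide until $P$ and $Q$ are primitive, and use Proposition~\ref{prop:class}.

(ii) \emph{Both orders are at most $2$ and $v(y)=0$.} The two orders are then equal. By scaling a formal component we can prescribe any $u\in\BF_p^*$ and arrange that $y\equiv u^3$ and that $(x,t)$ reduces to $s(u)$. Here $s=s_0$ if the orders are $1$, and $s$ is a base point $(e,e')$ if they are $2$. In both cases the $t$-coordinate of $(-2)\cdot s(u)$ is a nonconstant function of $u$ of bounded degree. For a base point it is
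\[e'-3g'(e)\,\frac{e\lambda f'(e')^2-e'g'(e)^2}{\lambda^2f'(e')^3-g'(e)^3},\qquad\lambda=u^6,\quad ee'\ne0.\]
There are at least $\sqrt p$ odd values of $u$. Choose one for which this function is finite and is not the $t$-coordinate of a point of order at most $n_0$. The element $\sigma$ from the previous proof then leads to case (i), since it preserves $v(y)=0$.

(iii) \emph{Both orders are at most $2$ and $v(y)\neq0$.} Translate so that both are $2$, and divide until $P$ and $Q$ are primitive. Now $v(y)=0$ and we are in case (ii).

(iv) \emph{One order, say that of $P$, exceeds $n_0$, and the other is at most $2$.} Translate so that $Q$ has residual order $2$. Then $v(\lambda)<0$. Multiply $P$ by a unit so that $x\not\equiv0$. Choose $m$ such that $mx$ is congruent modulo $p$ to a rational root of $g$. This root is nonzero, so $m$ is prime to $p$. By Lemma~\ref{lem:chord}(2) and continuity, $\sigma_{m^{(p)}}$ makes both residual orders equal to $2$. We are in case (ii) or (iii).
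\end{proof}

\section{Proof of the Approximation Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat the finite places first. Let $z=(z_p)\in\prod_{p\in S}U_p$, with $v(y)=0$ at every $p$ in the case of part (1). Since $U_p$ is dense and $Y$ is closed, it suffices to show that $z\in Y^*$. In doing so we may replace $z$ by its image under an element of $\CG$, or by a preimage under some $[\ell]_i$.

A preimage must exist at all primes of $S$ at once. For this we use the following observation. If $\ell\ne q$ is a prime which does not divide the residual orders of $z_q$, then $\ell$ acts invertibly on the closed groups generated by the coordinates of $z_q$. So $z_q$ has a preimage under $[\ell]_i$ in its own $\CG$-orbit, with the same residual orders.

\textbf{Step 1: every coordinate can be made small or put into $R_p$.} Go through $S$ in decreasing order. If $z_p$ is neither small nor in $R_p$, carry out the steps of Lemma~\ref{lem:reduce}. Elements of $\CG$ do no harm, because smallness and the classes $R_q$ are $\CG$-stable.

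Before each division by $p$, go in increasing order through the primes $q>p$ with $z_q\in R_q$, and move $z_q$ into an origin cell by an element of $\CG_q$. This does not change $z_p$. Afterwards the residual orders at every $q>p$ are at most $n_0<p$. At every $q<p$ they are prime to $p$ by \eqref{eq:small}. By the observation, the division can be performed on the whole tuple, with all other coordinates staying in their orbits.

\textbf{Step 2: small coordinates can be removed.} Suppose that $z_p$ is small. Move all coordinates $z_q\in R_q$ into origin cells, again in increasing order. Now all residual orders are at most $n_0$. One residual order of $z_p$ exceeds $2$, so its twist $\delta$ has even valuation. By Lemma~\ref{lem:L}, the group $E_i^\delta(\BQ_p)$ has a point of prime order $\ell_i\in\CL$, for $i=1,2$. Recall that $\ell_i>n_0$ and $\ell_i\notin S$.

Take a preimage of $z$ under $[\ell_1]_1[\ell_2]_2$ as in the observation, and at $p$ add the points of order $\ell_1$ and $\ell_2$ to it. This is still a preimage. Its coordinate at $p$ has both residual orders greater than $n_0$, so it has $v(y)=0$ and is not small. The other coordinates stay in their orbits. Repeating Step 1 puts this coordinate into $R_p$, and the number of small coordinates has dropped.

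Eventually $z\in\prod R_p$, which lies in $Y^*$ by Proposition~\ref{prop:class}.

\textbf{Step 3: the real place.} We adapt the argument of \cite[\S5]{gvirtz}. Let $W$ be a nonempty open subset of $\prod_{p\in S}U(\BQ_p)$ in which rational points are dense. We must show that the rational points lying in $W$ are dense in $U(\BR)$.

The class $D(z)$ is generically of infinite order, by Lemma~\ref{lem:chord}(2). By Mazur's torsion theorem \cite{torsion}, the rational points at which $P$, $Q$ or $D(z)$ is torsion lie in a proper Zariski closed set. Shrink $W$ to avoid this set and the singular fibres. Let $z\in W$ be rational. If $N$ is sufficiently divisible, then in each of the three fibrations the multiples of $z$ by integers $m\equiv1\pmod N$ stay in $W$. They are dense in the connected component of $z$ in the real fibre.

Every real component of $E_1^\delta$ contains a point with $y_1=0$. So $W$ contains rational points with $\lambda=y^2$ arbitrarily small. For small $\lambda$ the curve $F_\lambda(\BR)$ is connected, since after rescaling it is close to the smooth cubic $w^3=g(x)$. Hence rational points of $W$ are dense in this fibre.

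Let $I,J$ be maximal open intervals on which $g$ and $f$, respectively, have the same constant sign. For small $\lambda$ the curve $F_\lambda(\BR)$ meets $I\times J$, so $W$ contains a rational point above $I\times J$. Its multiples in the first two fibrations are dense in the part of $U(\BR)$ above $I\times J$. These parts cover $U(\BR)$. Since $U(\BQ_v)$ is dense in $K(\BQ_v)$ for every place $v$, the theorem follows.
\end{proof}

\begin{remark}
Sections~\ref{sec:local} and~\ref{sec:proof} apply to every finite set of good primes. The main obstacle to making the exceptional set finite is Proposition~\ref{prop:orders}. Our lifting argument excludes components of small order only for most $p$, and we do not know how to exclude them for all large $p$.
\end{remark}

\end{document}
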